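\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\RP}{\operatorname{RP}}
\newcommand{\LUC}{\operatorname{LUC}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\fb}{\mathfrak{b}}

\title[Small translations and ambitable groups]{Separation by small translations and ambitability of $\aleph_\omega$-bounded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pachl asked whether every topological group is precompact or ambitable, and singled out $\aleph_\omega$-bounded groups as the first open case. We show that a positive answer in this case is relatively consistent with ZFC: it holds whenever the bounding numbers $\fb(\aleph_n)$ are eventually above $\aleph_\omega$. With no set-theoretic hypothesis, we give a positive answer for a class that is closed under subgroups and arbitrary products, and contains all non-archimedean groups and all locally $\aleph_n$-bounded groups. For each of these groups, it follows that the topological centre of $\LUC(G)^*$ consists of the uniform measures. The proofs rest on a form of Neumann's separation lemma in which the separating translation is almost trivial at a prescribed coarser scale.
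\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Hausdorff topological group, and let $\RP(G)$ be the set of continuous right-invariant pseudometrics on $G$. These generate the right uniformity, and $\LUC(G)$ denotes the Banach space of bounded real functions that are uniformly continuous for it. Given $d\in\RP(G)$, let $\Lip(d)$ be the set of functions $G\to[0,1]$ that are $1$-Lipschitz for $d$. The group $G$ is \textbf{ambitable} if for every $d\in\RP(G)$ there is some $f\in\LUC(G)$ such that
\[
\Lip(d)\seq\overline{\{x\mapsto f(xg):g\in G\}},
\]
where the closure is taken in the topology of pointwise convergence.

Pachl \cite{Pa09} introduced this property, building on factorization theorems of Neufang \cite{Neu} and Ferri and Neufang \cite{FN}. Its main use is to identify the topological centres of the convolution algebra $\LUC(G)^*$ and of the greatest ambit of $G$ (see Section \ref{sec:centres}). A precompact group is never ambitable, and no other obstruction is known.

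\begin{question}[Pachl]\label{ques1}
Is every topological group either precompact or ambitable?
\end{question}

Recall that $G$ is \textbf{$\mu$-bounded}, for an infinite cardinal $\mu$, if every $d\in\RP(G)$ has density at most $\mu$. It is \textbf{locally $\mu$-bounded} if some neighborhood of the identity has density at most $\mu$ for every $d\in\RP(G)$. Pachl answered Question \ref{ques1} positively for locally $\aleph_n$-bounded groups with $n<\omega$, and raised the next case explicitly at the end of \cite[Section 4]{Pa09}.

\begin{question}[Pachl]\label{ques2}
Is every $\aleph_\omega$-bounded group either precompact or ambitable?
\end{question}

The difficulty is that there may be $\aleph_\omega$ finite patterns for $f$ to display, while each fixed scale has room for fewer than $\aleph_\omega$ separated sets. In a recent note \cite{Pa26}, Pachl overcame this for one particular abelian non-archimedean group of size $\aleph_\omega$.

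We prove that Question \ref{ques2} has a positive answer if the bounding number $\fb(\aleph_n)$ is at least $\aleph_\omega$ for all large $n$. Hence, if ZFC is consistent, it cannot produce an $\aleph_\omega$-bounded counterexample. In fact there is a single model in which Question \ref{ques1} has a positive answer for all locally $\aleph_\alpha$-bounded groups with $\alpha<\omega^2$ (Corollary \ref{cor:con}). No algebraic or metrizability assumption is made on these groups. In ZFC alone, we answer Question \ref{ques1} for every subgroup of a product whose factors are non-archimedean or locally $\aleph_n$-bounded, where $n$ may depend on the factor (Corollary \ref{cor:zfc}). This contains both of the results of Pachl just mentioned. We do not settle Question \ref{ques1} in general, and we do not know whether Question \ref{ques2} has a positive answer in ZFC.

The main tool is the separation lemma of Section \ref{sec:sep}. It lets us correct a function at a fine scale while keeping what has been arranged at coarser scales.

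\section{The case of a single scale}\label{sec:single}

Fix $d\in\RP(G)$, so that $G$ acts on $(G,d)$ by isometries through right translation. For $P,Q\seq G$, let $d(P,Q)=\inf\{d(x,y):x\in P,\ y\in Q\}$, with $\inf\varnothing=\infty$. An \emph{$r$-net} is a set $D\seq G$ such that $d(x,D)<r$ for all $x\in G$. We use two cardinal-valued functions of $r>0$.
\begin{enumerate}[$(i)$]
\item $N_d(r)$ is the least size of an $r$-net.
\item $\eta_d(r)$ is the least size of a set $Z\seq G$ for which there is a finite $E\seq G$ with $d(Eg,Z)<r$ for all $g\in G$.
\end{enumerate}
Thus, if $|Z|<\eta_d(r)$, then every finite set has a right translate at distance at least $r$ from $Z$. Both functions are non-increasing, and $\eta_d(r)\leq N_d(r)$. Up to normalization, they are the functions $\eta^\sharp$ and $\eta$ of \cite{Pa09}. Set
\[
\kappa(G)=\sup\{N_d(r):d\in\RP(G),\ r>0\}.
\]
The group $G$ is precompact exactly when every $N_d(r)$ is finite.

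The next fact descends from B. H. Neumann's lemma on coverings by cosets \cite{BHN}. It is due to Bouziad and Troallic \cite{BT} for finite $P$, and to Pachl \cite[Lemma 3.2]{Pa09} in general.

\begin{fact}\label{fact:neumann}
Suppose $G=A_1P\cup\ldots\cup A_nP$ for some sets $A_1,\ldots,A_n,P\seq G$. Then $G=A_j\inv A_jP'$ for some $j\leq n$ and $P'\seq G$, where $P'$ is finite if $P$ is finite, and $|P'|\leq|P|$ otherwise.
\end{fact}

We will use it in the following form (compare \cite[Theorem 3.3]{Pa09}).

\begin{corollary}\label{cor:eta}
If $\lambda$ is an infinite cardinal and $N_d(2r)\geq\lambda$, then $\eta_d(r)\geq\lambda$.
\end{corollary}
\begin{proof}
Suppose $E$ is finite, $|Z|<\lambda$, and $d(Eg,Z)<r$ for all $g$. Let $B$ be the open ball of radius $r$ at the identity. Then $G=\bigcup_{a\in E}a\inv BZ$. By Fact \ref{fact:neumann}, $G=B\inv BP'$ for some $P'$ of size less than $\lambda$, and $P'$ is a $2r$-net.
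\end{proof}

When the supremum defining $\kappa(G)$ is attained, all patterns can be placed at one scale. This is a case of \cite[Theorem 4.4]{Pa09}. We include the argument for comparison with what follows.

\begin{proposition}[Pachl]\label{prop:attained}
If $G$ is not precompact and $\kappa(G)=N_{d_1}(r)$ for some $d_1\in\RP(G)$ and $r>0$, then $G$ is ambitable.
\end{proposition}
\begin{proof}
Write $\kappa=\kappa(G)$. Given $d_0\in\RP(G)$, let $d=d_0+\frac{2}{r}d_1$. Then $N_d(2)=\kappa$, so $\eta_d(1)=\kappa$. Choose a $d$-dense set $D$ of size $\kappa$. List pairs $(F_\xi,h_\xi)_{\xi<\kappa}$, with $F_\xi\seq D$ finite and $h_\xi\in\Lip(d)$, so that for each finite $F\seq D$ the restrictions $h_\xi|_F$ with $F_\xi=F$ are dense in $\{h|_F:h\in\Lip(d)\}$. Recursively choose $g_\xi$ such that $F_\xi g_\xi$ has distance at least $1$ from $\bigcup_{\zeta<\xi}F_\zeta g_\zeta$. The partial function $xg_\xi\mapsto h_\xi(x)$, for $\xi<\kappa$ and $x\in F_\xi$, is $1$-Lipschitz, so it extends to some $f\in\Lip(d)$. The right translates of $f$ are dense in $\Lip(d)$, which contains $\Lip(d_0)$.
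\end{proof}

\section{Separation by small translations}\label{sec:sep}

Throughout this section, $\tau$ is an infinite cardinal. We first show that the translations separating a finite set from a small set include all differences of a long sequence.

\begin{lemma}\label{lem:sep}
Let $d\in\RP(G)$ and $r>0$. Suppose $K\seq G$ is finite, $Z\seq G$, and both $\tau$ and $|Z|$ are less than $\eta_d(r)$. Then there is a sequence $(g_\alpha)_{\alpha<\tau^+}$ in $G$ such that
\[
d(Kg_{\alpha'}g_\alpha\inv,Z)\geq r\quad\text{for all }\alpha<\alpha'<\tau^+.
\]
\end{lemma}
\begin{proof}
Suppose $g_\alpha$ has been chosen for all $\alpha<\alpha'$. The set $Z'=\bigcup_{\alpha<\alpha'}Zg_\alpha$ has size at most $|Z|\cdot\tau<\eta_d(r)$. So there is some $g_{\alpha'}$ with $d(Kg_{\alpha'},Z')\geq r$. Now use right-invariance.
\end{proof}

Recall that $A\seq G$ is \emph{thick} if it contains a right translate of every finite set. The lemma suggests a stronger notion.

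\begin{definition}
A set $A\seq G$ is \textbf{$\tau$-thick} if for every finite $K\seq G$ there is a sequence $(g_\alpha)_{\alpha<\tau^+}$ in $G$ such that $Kg_{\alpha'}g_\alpha\inv\seq A$ for all $\alpha<\alpha'<\tau^+$. A \textbf{$\tau$-system} is a family $(A_i)_{i<\tau}$ of $\tau$-thick sets for which there is some $\sigma\in\RP(G)$ with $\sigma(A_i,A_j)\geq1$ whenever $i\neq j$.
\end{definition}

By the pigeonhole argument of Poincar\'e recurrence, a finite set can be moved into a $\tau$-thick set by a translation that is small at any given scale with covering number at most $\tau$.

\begin{lemma}\label{lem:small}
Suppose $A$ is $\tau$-thick, $\rho\in\RP(G)$, and $N_\rho(\delta)\leq\tau$. Then for every finite $K\seq G$ there is some $w\in G$ such that $Kw\seq A$ and $\rho(xw,x)<2\delta$ for all $x\in K$.
\end{lemma}
\begin{proof}
Let $D$ be a $\delta$-net for $\rho$ of size at most $\tau$, and choose $\pi\colon G\to D$ with $\rho(y,\pi(y))<\delta$ for all $y$. Let $(g_\alpha)_{\alpha<\tau^+}$ witness $\tau$-thickness for $K$. There are at most $\tau$ possibilities for the tuple $(\pi(xg_\alpha))_{x\in K}$, so two indices $\alpha<\alpha'$ give the same tuple. Let $w=g_{\alpha'}g_\alpha\inv$. Then $Kw\seq A$, and $\rho(xw,x)=\rho(xg_{\alpha'},xg_\alpha)<2\delta$ for $x\in K$.
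\end{proof}

\section{Applications to ambitability}

\subsection{From thick sets to ambits}

The construction in \cite{Pa26} proceeds one level at a time, using homomorphisms onto discrete groups to keep the levels coherent. We also work level by level, but Lemma \ref{lem:small} takes the place of the homomorphisms.

\begin{theorem}\label{thm:glue}
Suppose that for every $\rho\in\RP(G)$ and $\delta>0$ there is an infinite cardinal $\tau\geq N_\rho(\delta)$ such that $G$ has a $\tau$-system. Then $G$ is ambitable.
\end{theorem}
\begin{proof}
Fix $d\in\RP(G)$. Call $f\in\LUC(G)$ \emph{$\e$-universal} if for every $h\in\Lip(d)$ and finite $K\seq G$ there is some $g\in G$ with $|f(xg)-h(x)|\leq\e$ for all $x\in K$. We claim that if $f$ is $\e$-universal, then there is a $\frac12\e$-universal $f'$ with $\|f'-f\|\leq\e$.

The theorem follows from this claim. Indeed, the zero function is $1$-universal, so we obtain a uniformly convergent sequence whose $n$th term is $2^{-n}$-universal. Its limit lies in $\LUC(G)$ and is $\e$-universal for every $\e>0$.

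To prove the claim, let $\delta=\frac{1}{10}\e$ and define
\[
\rho(x,y)=d(x,y)+\sup_{g\in G}|f(xg)-f(yg)|.
\]
Since $f\in\LUC(G)$, we have $\rho\in\RP(G)$. Choose an infinite cardinal $\tau$, a $\delta$-net $D$ for $\rho$ of size at most $\tau$, and a $\tau$-system $(A_i)_{i<\tau}$ separated by $\sigma\in\RP(G)$.

For each finite $F\seq D$, choose a finite set $\mathcal H_F\seq\Lip(d)$ such that every member of $\Lip(d)$ is within $\delta$ on $F$ of some member of $\mathcal H_F$. This is possible because $[0,1]^F$ is totally bounded. List the pairs $(F,h)$ with $h\in\mathcal H_F$ as $(F_i,h_i)_{i<\tau}$, allowing repetitions. For each $i$, choose $g_i\in G$ such that $|f(xg_i)-h_i(x)|\leq\e$ for all $x\in F_i$, and let
\[
f_i(y)=\max\big\{f(y)-\e,\ \min\{f(y)+\e,\ h_i(yg_i\inv)\}\big\}.
\]
Then $f_i$ is $1$-Lipschitz for $\rho$, we have $\|f_i-f\|\leq\e$, and $f_i(xg_i)=h_i(x)$ for $x\in F_i$. Now let $\chi_i(y)=\max\{0,1-3\sigma(y,A_i)\}$, and define
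\[
f'=f+\sum_{i<\tau}\chi_i\cdot(f_i-f).
\]
If $\sigma(y,y')<\frac13$, then there is at most one $i$ for which $\chi_i$ is nonzero at $y$ or at $y'$. So the sum is well defined, $\|f'-f\|\leq\e$, and for such $y,y'$ we have
\[
|(f'-f)(y)-(f'-f)(y')|\leq 3\e\sigma(y,y')+2\rho(y,y').
\]
Thus $f'\in\LUC(G)$. Note also that $f'=f_i$ on $A_i$.

Finally, fix $h\in\Lip(d)$ and a finite $K\seq G$. For each $x\in K$, choose $x'\in D$ with $\rho(x,x')<\delta$. There is some $i<\tau$ such that $F_i=\{x':x\in K\}$ and $|h_i-h|\leq\delta$ on $F_i$. Apply Lemma \ref{lem:small} to $Kg_i$ to obtain $w$ such that $Kg_iw\seq A_i$ and $\rho(xg_iw,xg_i)<2\delta$ for $x\in K$. For $x\in K$ we then have $\rho(xg_iw,x'g_i)<3\delta$, and so
\begin{align*}
|f'(xg_iw)-h(x)|&\leq|f_i(xg_iw)-f_i(x'g_i)|+|h_i(x')-h(x')|+|h(x')-h(x)|\\
&\leq3\delta+\delta+\delta=\tfrac12\e.
\end{align*}
Hence $f'$ is $\frac12\e$-universal.
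\end{proof}

\subsection{Constructing $\tau$-systems}

We give two constructions. The first applies when the covering numbers of some pseudometric are constant over a long enough range of radii.

\begin{proposition}\label{prop:flat}
Let $\tau$ be infinite, and suppose $\tau^+<N_d(r)=N_d(6r)$ for some $d\in\RP(G)$ and $r>0$. Then $G$ has a $\tau$-system.
\end{proposition}
\begin{proof}
Let $D$ be an $r$-net of size $\lambda=N_d(r)$. By Corollary \ref{cor:eta}, $\eta_d(3r)\geq\lambda$. List all pairs consisting of a finite subset of $D$ and an ordinal below $\tau$ as $(F_\xi,i_\xi)_{\xi<\lambda}$. Using Lemma \ref{lem:sep}, recursively choose sequences $(g_{\xi,\alpha})_{\alpha<\tau^+}$ such that the sets
\[
P_\xi=\bigcup_{\alpha<\alpha'<\tau^+}F_\xi\, g_{\xi,\alpha'}g_{\xi,\alpha}\inv
\]
satisfy $d(P_\xi,\bigcup_{\zeta<\xi}P_\zeta)\geq3r$. The lemma applies because the earlier sets have at most $|\xi|\cdot\tau^+<\lambda$ points in total.

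Let $A_i$ be the open $r$-neighborhood of $\bigcup\{P_\xi:i_\xi=i\}$. Then $d(A_i,A_j)\geq r$ for $i\neq j$, so we may take $\sigma=d/r$. Given $i<\tau$ and a finite $K\seq G$, choose $\xi$ such that $i_\xi=i$ and $K$ lies in the open $r$-neighborhood of $F_\xi$. By right-invariance, $Kg_{\xi,\alpha'}g_{\xi,\alpha}\inv\seq A_i$ for all $\alpha<\alpha'$. So $A_i$ is $\tau$-thick.
\end{proof}

The covering numbers of a pseudometric may change too often for Proposition \ref{prop:flat} to apply to it. However, since the cardinals are well-ordered, $\eta_d$ is always constant on some intervals, which may be very short. The second construction uses such an interval, at the price of a set-theoretic hypothesis.

For a regular cardinal $\lambda$, the \textbf{bounding number} $\fb(\lambda)$ is the least size of a family of functions $\lambda\to\lambda$ that has no upper bound in the order of eventual domination. One always has $\lambda^+\leq\fb(\lambda)\leq2^\lambda$. The sets $S_\xi$ below are modeled on those in Stone's proof that metric spaces are paracompact \cite{Stone}. The bounding number is used to make their unions thick.

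\begin{proposition}\label{prop:bound}
Let $\tau$ be infinite and let $\lambda>\tau^+$ be regular. Suppose $d\in\RP(G)$ and $0<r<s$ satisfy
\[
\eta_d(r)=\eta_d(s)=\lambda\quad\text{and}\quad N_d\big(\tfrac16(s-r)\big)<\fb(\lambda).
\]
Then $G$ has a $\tau$-system.
\end{proposition}
\begin{proof}
Let $\delta=\frac13(s-r)$. Since $\eta_d(r)=\lambda$, there are a nonempty finite set $E$ and a set $Z=\{z_\gamma:\gamma<\lambda\}$ such that $d(Ey,Z)<r$ for all $y\in G$. For $\beta<\lambda$, define
\[
Z_\beta=\{z_\gamma:\gamma\leq\beta\},\qquad u_\beta(y)=d(Ey,Z_\beta),\qquad d_E(y,y')=\max_{a\in E}d(ay,ay').
\]
Then $d_E\in\RP(G)$, and each $u_\beta$ is $1$-Lipschitz for $d_E$. For fixed $y$, the value $u_\beta(y)$ is non-increasing in $\beta$, and is less than $r$ for all large $\beta<\lambda$.

There is a $\delta$-net $D$ for $d_E$ of size less than $\fb(\lambda)$. To see this, take a $\frac12\delta$-net $D_0$ for $d$ of size less than $\fb(\lambda)$, and choose $\pi\colon G\to D_0$ with $d(y,\pi(y))<\frac12\delta$ for all $y$. Then let $D$ contain one point from each nonempty fiber of the map $y\mapsto(\pi(ay))_{a\in E}$.

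Fix a finite $F\seq D$ and $\beta<\lambda$. Since $\eta_d(s)=\lambda$, we can apply Lemma \ref{lem:sep} to $EF$ and $Z_\beta$. This gives a sequence $(g_\alpha)_{\alpha<\tau^+}$, depending on $F$ and $\beta$, such that $u_\beta\geq s$ on the set
\[
P(F,\beta)=\bigcup_{\alpha<\alpha'<\tau^+}Fg_{\alpha'}g_\alpha\inv.
\]
As $|P(F,\beta)|\leq\tau^+<\lambda$ and $\lambda$ is regular, there is some $\varphi_F(\beta)<\lambda$ such that $u_{\varphi_F(\beta)}<r$ on $P(F,\beta)$.

We have defined fewer than $\fb(\lambda)$ functions $\varphi_F\colon\lambda\to\lambda$. Let $\varphi\colon\lambda\to\lambda$ eventually dominate all of them. By regularity, there is a strictly increasing sequence $(\beta_\xi)_{\xi<\lambda}$ in $\lambda$ with $\beta_{\xi+1}\geq\varphi(\beta_\xi)$ for all $\xi$. Define
\[
S_\xi=\{y\in G: u_{\beta_\xi}(y)\geq s-\delta\text{ and }u_{\beta_{\xi+1}}(y)\leq r+\delta\}.
\]
If $\xi<\zeta$, $y\in S_\xi$, and $y'\in S_\zeta$, then
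\[
d_E(y,y')\geq u_{\beta_\zeta}(y')-u_{\beta_\zeta}(y)\geq(s-\delta)-(r+\delta)=\delta.
\]
Partition $\lambda$ into unbounded sets $I_i$ for $i<\tau$, and let $A_i=\bigcup_{\xi\in I_i}S_\xi$. With $\sigma=d_E/\delta$, we have $\sigma(A_i,A_j)\geq1$ for $i\neq j$.

It remains to show that each $A_i$ is $\tau$-thick. Given a finite $K\seq G$, choose a finite $F\seq D$ with $d_E(x,F)<\delta$ for all $x\in K$. Choose $\xi\in I_i$ large enough that $\varphi_F(\beta_\xi)\leq\varphi(\beta_\xi)\leq\beta_{\xi+1}$. On $P(F,\beta_\xi)$ we then have $u_{\beta_\xi}\geq s$ and $u_{\beta_{\xi+1}}<r$. Let $(g_\alpha)_{\alpha<\tau^+}$ be the sequence defining $P(F,\beta_\xi)$. For $\alpha<\alpha'$, every point of $Kg_{\alpha'}g_\alpha\inv$ has $d_E$-distance less than $\delta$ from $P(F,\beta_\xi)$, and hence belongs to $S_\xi\seq A_i$.
\end{proof}

\subsection{The main theorem}

Besides locally $\aleph_n$-bounded groups, the results of \cite[Section 4]{Pa09} cover normed spaces and groups in which cofinally many $d\in\RP(G)$ have density of uncountable cofinality (see also \cite[Theorem 3.35]{Pa13}). In each of these cases, the patterns for a given pseudometric are placed at a single scale, as in Proposition \ref{prop:attained}. Theorem \ref{thm:glue} removes this requirement, and so we only need to control a family of pseudometrics that generates the topology.

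\begin{definition}
Let $\theta$ be an uncountable cardinal. We say $d\in\RP(G)$ is \textbf{$\theta$-moderate} if some $d$-ball of positive radius has $d$-density less than $\theta$. We say $G$ is \textbf{$\theta$-moderate} if every neighborhood of the identity contains a ball at the identity for some $\theta$-moderate $d\in\RP(G)$.
\end{definition}

\begin{remark}\label{rem:examples}
Density does not increase on passing to a subspace of a pseudometric space. So restrictions and finite sums of $\theta$-moderate pseudometrics are $\theta$-moderate. It follows that the class of $\theta$-moderate groups is closed under subgroups and arbitrary products. It contains the following groups.
\begin{enumerate}[$(a)$]
\item Locally $\mu$-bounded groups with $\mu<\theta$. Here any $d\in\RP(G)$ with a small enough unit ball is $\theta$-moderate.
\item Non-archimedean groups, i.e., groups in which the open subgroups form a base at the identity. For an open subgroup $H$, let $d(x,y)$ be $0$ if $Hx=Hy$ and $1$ otherwise.
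\item Groups of isometries of a locally separable metric space $(X,m)$, with the topology of pointwise convergence. Use $d(g,h)=\sum_{x\in F}m(g\inv x,h\inv x)$ for finite $F\seq X$.
\end{enumerate}
\end{remark}

For an uncountable limit cardinal $\nu$, consider the statement
\[
\fb(\lambda)\geq\nu\text{ for all sufficiently large regular }\lambda<\nu.\tag{$\ast_\nu$}
\]

\begin{theorem}\label{thm:main}
Let $\theta\leq\aleph_{\omega^2}$ be an uncountable cardinal, and assume $(\ast_\nu)$ for every uncountable limit cardinal $\nu<\theta$. Then every $\theta$-moderate group is either precompact or ambitable.
\end{theorem}
\begin{proof}
Let $G$ be $\theta$-moderate and not precompact. By Proposition \ref{prop:attained}, we may assume that $N_\rho(\delta)<\kappa(G)$ for all $\rho$ and $\delta$. Since some $N_\rho(\delta)$ is infinite, $\kappa(G)$ is then an uncountable limit cardinal. By Theorem \ref{thm:glue}, it suffices to find a $\tau$-system for each infinite $\tau<\kappa(G)$.

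Fix such a $\tau$, and choose $\rho$ and $\delta$ with $N_\rho(\delta)>\tau^+$. The $\rho$-ball of radius $\delta$ at the identity contains the $d$-ball of radius $r_0$ at the identity, for some $\theta$-moderate $d$ and some $r_0>0$. Then $N_d(r_0)\geq N_\rho(\delta)$, and so
\[
\nu:=\sup_{r>0}N_d(r)>\tau^+.
\]
If this supremum is attained, then $N_d(r)=N_d(6r)=\nu$ for all small $r$, and we are done by Proposition \ref{prop:flat}. So assume it is not attained. Then $\nu$ is an uncountable limit cardinal.

We check that $\nu<\theta$. Choose $r_1>0$ such that the open $d$-ball of radius $r_1$ at the identity has a dense subset $Q$ of size less than $\theta$. Let $P$ be an $r_1$-net of size $N_d(r_1)<\nu$. Then $QP$ is $d$-dense in $G$, so $\nu\leq|Q|\cdot|P|$. Therefore $\nu\leq|Q|<\theta$.

In particular, $(\ast_\nu)$ holds. Moreover, $\nu=\aleph_{\omega\cdot k}$ for some positive integer $k$, so all sufficiently large cardinals below $\nu$ are successors. Thus there is a cardinal $\mu$, with $\tau^+<\mu<\nu$, such that every cardinal $\lambda$ with $\mu\leq\lambda<\nu$ is regular and satisfies $\fb(\lambda)\geq\nu$.

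Choose $t>0$ with $N_d(2t)\geq\mu$. By Corollary \ref{cor:eta}, $\eta_d(t)\geq\mu$. Let $\lambda$ be the least value of $\eta_d$ on the interval $(0,t)$, say $\lambda=\eta_d(r)$, and fix $s$ with $r<s<t$. Since $\eta_d$ is non-increasing, we have $\eta_d(s)=\lambda$ and
\[
\mu\leq\eta_d(t)\leq\lambda\leq N_d(r)<\nu.
\]
So $\lambda$ is regular, $\lambda>\tau^+$, and $N_d(\frac16(s-r))<\nu\leq\fb(\lambda)$. Proposition \ref{prop:bound} now gives a $\tau$-system.
\end{proof}

For $\theta=\aleph_\omega$ the set-theoretic hypothesis is vacuous. Together with Remark \ref{rem:examples}, this gives the following theorem of ZFC.

\begin{corollary}\label{cor:zfc}
Let $G$ be a subgroup of a product of topological groups, each of which is non-archimedean, or locally $\aleph_n$-bounded for some $n<\omega$, or a group of isometries of a locally separable metric space with the topology of pointwise convergence. Then $G$ is either precompact or ambitable.
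\end{corollary}

For larger $\theta$, we use a special case of the main theorem of Cummings and Shelah \cite{CS}.

\begin{fact}\label{fact:CS}
Assume GCH. Let $\Phi$ be a non-decreasing class function that assigns to each infinite regular cardinal $\lambda$ a regular cardinal $\Phi(\lambda)>\lambda$. Then there is a class forcing extension, with the same cardinals and cofinalities, in which $\fb(\lambda)=2^\lambda=\Phi(\lambda)$ for every infinite regular $\lambda$.
\end{fact}

\begin{corollary}\label{cor:con}$~$
\begin{enumerate}[$(a)$]
\item If $\fb(\aleph_n)\geq\aleph_\omega$ for all but finitely many $n<\omega$, then every locally $\aleph_\omega$-bounded group is either precompact or ambitable.
\item If ZFC is consistent, then so is ZFC together with the statement that every $\aleph_{\omega^2}$-moderate group is either precompact or ambitable. This statement covers all locally $\aleph_\alpha$-bounded groups with $\alpha<\omega^2$.
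\end{enumerate}
\end{corollary}
\begin{proof}
For $(a)$, apply Theorem \ref{thm:main} with $\theta=\aleph_{\omega+1}$. For $(b)$, start with a model of GCH and apply Fact \ref{fact:CS} with $\Phi(\aleph_\alpha)=\aleph_{\alpha+\omega+1}$. In the extension, $\fb(\aleph_{\omega\cdot k+n})>\aleph_{\omega\cdot(k+1)}$ for all $k<\omega$ and $1\leq n<\omega$. So Theorem \ref{thm:main} applies with $\theta=\aleph_{\omega^2}$.
\end{proof}

\begin{remark}
The hypothesis $(\ast_\nu)$ is used only to dominate the functions $\varphi_F$ in Proposition \ref{prop:bound}, and the restriction $\theta\leq\aleph_{\omega^2}$ only to ensure that $\lambda$ is regular. We do not know whether either can be removed. Note that $(\ast_\nu)$ fails when $\nu$ is a strong limit. In particular, Question \ref{ques2} is not answered here under GCH.
\end{remark}

\subsection{Topological centres}\label{sec:centres}

The space $\LUC(G)^*$ is a Banach algebra under the convolution
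\[
(m\star m')(f)=m\big(x\mapsto m'(y\mapsto f(xy))\big).
\]
The weak$^*$ closure of the point evaluations is a subsemigroup $G^{\LUC}$, the greatest ambit of $G$. If $S$ is either of these semigroups, its \textbf{topological centre} $\Lambda(S)$ is the set of $m\in S$ such that $m'\mapsto m\star m'$ is weak$^*$ continuous on $S$. A functional in $\LUC(G)^*$ is a \textbf{uniform measure} if it is pointwise continuous on $\Lip(d)$ for every $d\in\RP(G)$. Let $M_u(G)$ be the space of uniform measures. The set $\widehat G=M_u(G)\cap G^{\LUC}$ is the completion of $G$ in its right uniformity.

Questions 2 and 3 of \cite{Pa09} ask whether $M_u(G)$ and $\widehat G$ are always the two topological centres. For locally compact groups, this was proved by Lau \cite{Lau} and by Lau and Pym \cite{LP}, respectively. Ferri and Neufang \cite{FN} treated $\aleph_0$-bounded groups. The connection with ambitability is the following result of Pachl (see \cite[Corollary 5.4]{Pa09}, and the discussion of these two questions there for the precompact case).

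\begin{fact}\label{fact:centre}
If $G$ is precompact or ambitable, then $\Lambda(\LUC(G)^*)=M_u(G)$ and $\Lambda(G^{\LUC})=\widehat G$.
\end{fact}

Combining this with Corollaries \ref{cor:zfc} and \ref{cor:con}, we obtain our last result.

\begin{corollary}
The equalities $\Lambda(\LUC(G)^*)=M_u(G)$ and $\Lambda(G^{\LUC})=\widehat G$ hold for every group $G$ as in Corollary \ref{cor:zfc}. It is relatively consistent with ZFC that they hold for every locally $\aleph_\alpha$-bounded group with $\alpha<\omega^2$.
\end{corollary}

\end{document}
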